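\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\WW}{\mathcal W}
\newcommand{\ses}[3]{0\to #1\to #2\to #3\to 0}

\begin{document}
\title{Non-Schurian indecomposables via reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every root of an acyclic quiver with three vertices, we construct a family of indecomposable representations with the number of parameters given by Kac's Theorem. It arises from a multiple of a Schur root by iterating Ringel's reflection functor. We deduce that the variety which Franzen and Weist attach to a non-Schurian root always contains indecomposables, and we determine when it contains Schurian representations, thereby disproving their conjecture. We also show that every root is the dimension vector of an indecomposable tree module.
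\end{abstract}
\maketitle

\section{Introduction}
\noindent By Kac's Theorem \cite{kac}, the indecomposable representations whose dimension vector is a root $\alpha$ depend on $1-\Sc\alpha\alpha$ parameters. If $\alpha$ is a Schur root, a general representation is indecomposable. Otherwise the indecomposables are special, and it is hard to find any of them. We solve this problem for a connected acyclic quiver $Q$ with three vertices.

Call a root \emph{terminal} if it is a multiple of a Schur root. Up to duality, a non-terminal root has canonical decomposition $\alpha=\alpha_1^{d_1}\oplus\hat\alpha$, where $\alpha_1$ is the dimension vector of an exceptional representation $S$ and $\hat\alpha\in S^\perp$ is imaginary. The category $S^\perp$ is that of a generalized Kronecker quiver, and $\hat\alpha$ corresponds to a root $(d_3,d_2)$ of it. Franzen and Weist \cite{fw} study a projective variety $I^\alpha$ of representations $M\in S^\perp$ of dimension $\hat\alpha$ with $\dim\Ext(M,S)\geq d_1$. Each indecomposable $M$ of this kind yields an indecomposable extension $\ses{S^{d_1}}{X}{M}$ of dimension $\alpha$.

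For the roots which they call of type one, they prove that $I^\alpha$ is non-empty and that its components have dimension at least $d_3^2-\Sc\alpha\alpha$. They obtain a family of the expected size under the hypothesis that $I^\alpha$ contains a Schurian representation, and they conjecture that this hypothesis always holds. Our first result needs neither assumption. We write $s_S$ for the reflection in the dimension vector of $S$.

\begin{thm}\label{main1}
Let $\alpha=\alpha_1^{d_1}\oplus\hat\alpha$ be any non-terminal root as above. Then $s_S\alpha$ is a positive root, and the following hold.
\begin{enumerate}
\item The variety $I^\alpha$ contains a $(1-\Sc\alpha\alpha)$-parameter family of indecomposables $M$ with $\dim\Ext(M,S)=d_1$.
\item Exactly one irreducible component of $I^\alpha$ contains an indecomposable. Its dimension is $d_3^2-\Sc\alpha\alpha$.
\item The variety $I^\alpha$ contains a Schurian representation if and only if $s_S\alpha$ is a Schur root. This fails for some roots of type one.
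\end{enumerate}
\end{thm}

The indecomposables come from an explicit construction. Put $\beta_0=\alpha$. As long as $\beta_{i-1}$ is not terminal, let $S_i$ be the exceptional representation in its canonical decomposition and put $\beta_i=s_{S_i}\beta_{i-1}$. Ringel's reflection functor $\sigma_S$ realizes $s_S$, but it is only defined on representations $Y$ which are \emph{$\Hom$-orthogonal} to $S$, meaning $\Hom(S,Y)=0=\Hom(Y,S)$. We show that this condition propagates along the whole sequence.

\begin{thm}\label{main2}
For every root $\alpha$, the sequence $\beta_0,\beta_1,\dots$ consists of positive roots and ends with a terminal root $\beta_p$. Assume $p\geq1$.
\begin{enumerate}
\item There is a $(1-\Sc\alpha\alpha)$-parameter family of indecomposables of dimension $\beta_p$ which are $\Hom$-orthogonal to $S_p$.
\item For every indecomposable $Y$ of dimension $\beta_p$ which is $\Hom$-orthogonal to $S_p$, the representation $X=\sigma_{S_1}\cdots\sigma_{S_p}Y$ is defined and is indecomposable of dimension $\alpha$. It determines $Y$ up to isomorphism, and
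\[\dim\End(X)=\dim\End(Y)+\sum_{i=1}^p\Sc{S_i}{\beta_i}\Sc{\beta_i}{S_i}.\]
\end{enumerate}
In particular, every indecomposable whose dimension vector is a real root arises from an exceptional representation by reflection functors. This is false for acyclic quivers with four vertices.
\end{thm}

The statement on real roots was proved by Ringel \cite{rin2} for two-vertex quivers with arrows in both directions, and by Wiedemann \cite{wie1} for a family of three-vertex quivers with oriented cycles. Wiedemann \cite{wie2} also gave a counterexample with eight vertices.

Ringel \cite[Problem 9]{rin4} asked whether every root is the dimension vector of an indecomposable tree module. This is known for real Schur roots \cite{rin3}, for generalized Kronecker quivers \cite{wei1}, and for imaginary Schur roots and isotropic roots \cite{wei2}. The methods of \cite{wei2} reach some further non-Schurian roots, but not all.

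\begin{thm}\label{main3}
Every root of $Q$ is the dimension vector of an indecomposable tree module.
\end{thm}

Ringel also expects more than one such module for an imaginary root. We do not prove this.

Our main tool is a preorder on regular representations (Lemma \ref{slope}), modelled on the slope of exceptional bundles on $\mathbb P^2$ \cite{dl}. It gives the vanishing result Proposition \ref{key}, from which Theorems \ref{main2} and \ref{main1} follow in subsections \ref{constr} and \ref{variety}. Theorem \ref{main3} is proved in subsection \ref{trees}, using the stable tree modules of subsection \ref{stable}. Section \ref{last} treats the quivers which are not wild and contains the two counterexamples.

\section{Preliminaries}
\subsection{Quiver representations}
The field $k$ is algebraically closed of characteristic $0$, and roots are positive unless stated otherwise. We write $[X]$ for the dimension vector of $X$ and $|\alpha|$ for the sum of the entries of $\alpha$. The Euler form satisfies $\Sc XY=\dim\Hom(X,Y)-\dim\Ext(X,Y)$, where representations stand for their dimension vectors. We put $q(\alpha)=\Sc\alpha\alpha$, so that $s_S\alpha=\alpha-(\Sc S\alpha+\Sc\alpha S)[S]$.

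The group $G_\alpha$ acts on the space $R_\alpha$ of representations of dimension $\alpha$, and $\dim G_\alpha-\dim R_\alpha=q(\alpha)$. An \emph{$e$-parameter family} is a morphism from an irreducible $e$-dimensional variety to $R_\alpha$ under which every orbit has finite preimage. General values of $\dim\Hom$ and $\dim\Ext$ are denoted by $\hom$ and $\ext$. We write $\gamma'\hookrightarrow\gamma$ if a general, or equivalently every, representation of dimension $\gamma$ has a subrepresentation of dimension $\gamma'$.

\begin{thm}[{\cite[Theorems 3.3, 3.7, 5.4, 6.1]{sch2}}]\label{scho}~
\begin{enumerate}
\item We have $\gamma'\hookrightarrow\gamma$ if and only if $\ext(\gamma',\gamma-\gamma')=0$.
\item If $\gamma$ is a Schur root with $q(\gamma)<0$, so are its positive multiples.
\item We have $\ext(\alpha,\beta)=\max\{-\Sc{\alpha'}\beta\mid\alpha'\hookrightarrow\alpha\}$.
\item A vector $\gamma$ is a Schur root if and only if $\Sc\gamma{\gamma'}<\Sc{\gamma'}\gamma$ for all $\gamma'\hookrightarrow\gamma$ different from $0$ and $\gamma$.
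\end{enumerate}
\end{thm}

By (1), $\gamma'\hookrightarrow\gamma$ implies $j\gamma'\hookrightarrow j\gamma$. By (4), the primitive vector on the ray of a terminal root is therefore a Schur root. For three vertices, a non-terminal root has canonical decomposition $[S]^{d}\oplus\hat\alpha$ with $d\geq1$, with $S$ exceptional, and with $\hat\alpha$ an imaginary root of $S^\perp$ or of ${}^\perp S$; see \cite[section 6]{dw} and \cite[Lemma 3.1]{fw}.

Let $\tau$ be the Auslander--Reiten translation and $\Phi$ the Coxeter transformation. Thus $\Sc\alpha\beta=-\Sc\beta{\Phi\alpha}$ and $\Ext(X,Y)^*\cong\Hom(Y,\tau X)\cong\Hom(\tau^{-1}Y,X)$. The image of a morphism between regular representations is regular. Preprojective and preinjective indecomposables are directing, which we use as follows.

\begin{lem}\label{direct}
Let $X,Y$ be indecomposable with $\Ext(X,Y)\neq0$. If $\Hom(X,Y)\neq0$ or $\Ext(Y,X)\neq0$, then $X$ and $Y$ are regular.
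\end{lem}

\begin{lem}[\cite{baer,ker}]\label{bk}
Let $X,Y$ be non-zero regular representations of a connected wild quiver. For $m\gg0$ we have $\Hom(X,\tau^mY)\neq0$ and $\Hom(\tau^mX,Y)=0$. Consequently $\Sc X{\tau^mY}>0$ and $\Sc{\tau^mX}Y<0$ for $m\gg0$.
\end{lem}

\subsection{Perpendicular categories}
Let $S$ be exceptional. The category $S^\perp$ consists of the $X$ with $\Hom(S,X)=0=\Ext(S,X)$, and ${}^\perp S$ is defined dually. Each is equivalent to the category of representations of an acyclic quiver with one vertex less \cite{sch1}. The simple objects of $S^\perp$ give a basis of the lattice $\{z\mid\Sc Sz=0\}$.

For three vertices this quiver is a generalized Kronecker quiver $K(n)$. Hence every non-zero $z\geq0$ with $\Sc Sz=0$ and $q(z)\leq0$ is the dimension vector of an indecomposable in $S^\perp$. The dual statement holds for ${}^\perp S$.

\begin{lem}[{cf.\ \cite[Lemma 2]{rin2}}]\label{onto}
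Assume that $\Ext(S,X)=0$ and that no non-zero direct summand of $X$ is a projective object of $S^\perp$. Then any $t$ linearly independent morphisms $X\to S$ define an epimorphism $X\to S^t$.
\end{lem}
\begin{proof}
The image has the form $S^a\oplus J$ with $\Hom(S,J)=0$. As $J$ is a quotient of $X$, it lies in $S^\perp$. As $J\subset S^t$, we have $\Ext(J,N)=0$ whenever $\Ext(S,N)=0$. This applies to all $N\in S^\perp$ and to the kernel of $X\to J$. So $J$ is projective in $S^\perp$ and is a summand of $X$. Hence $J=0$, and linear independence gives $a=t$.
\end{proof}

\subsection{Ringel's reflection functor}
Let $S$ be exceptional, $h=\dim\Ext(S,Y)$ and $d=\dim\Ext(Y,S)$. Bases of these spaces define the universal extensions
\[\ses Y{Y^S}{S^h},\qquad\ses{S^d}{Y_S}Y.\]
If $\Hom(S,Y)=0$, then $Y^S\in S^\perp$ and
\begin{equation}\label{homS}
\dim\Hom(Y^S,S)=h+\dim\Hom(Y,S).
\end{equation}

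\begin{thm}[{\cite[section 1]{rin2}}]\label{ringel}
On representations $Y$ which are $\Hom$-orthogonal to $S$, the functors $Y\mapsto Y^S\in S^\perp$ and $Y\mapsto Y_S\in{}^\perp S$ are fully faithful. The representation $\sigma_SY=(Y^S)_S\cong(Y_S)^S$ has dimension $s_S[Y]$ and fits into exact sequences
\[\ses{S^d}{\sigma_SY}{Y^S},\qquad\ses{Y_S}{\sigma_SY}{S^h}.\]
It determines $Y$ up to isomorphism, it is indecomposable if $Y$ is, and $\dim\End(\sigma_SY)=\dim\End(Y)+dh$.
\end{thm}

When $h$ and $d$ are constant in a family, bases of the extension spaces can be chosen locally on the base. So these constructions can be carried out in families.

\subsection{Glueing tree modules}
A \emph{tree module} is a representation with a basis whose coefficient quiver is a tree. Exceptional representations are tree modules \cite{rin3}. The space $\Ext(X,Y)$ is a quotient of $\bigoplus_{\rho:i\to j}\Hom_k(X_i,Y_j)$. Given bases of $X$ and $Y$, it is therefore spanned by the classes of matrix units, which we call \emph{elementary}. If $X$ and $Y$ are tree modules, so is an extension of $X$ by $Y^t$, or of $X^t$ by $Y$, given by $t$ elementary classes. Variants of the next two lemmas can be found in \cite{wei2,kw}.

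\begin{lem}\label{glue}~
\begin{enumerate}
\item Let $N$ be Schurian and $G$ indecomposable with $\Hom(N,G)=0$. An extension $\ses{N^t}ZG$ given by $t$ linearly independent classes is indecomposable. The dual statement also holds.
\item Let $B_1,\dots,B_j$ be Schurian, any two being equal or $\Hom$-orthogonal. Glue consecutive ones along non-zero elementary classes in $\Ext(B_{i+1},B_i)$. The resulting \emph{chain} is uniserial in the abelian category of representations filtered by the $B_i$. It is a tree module if the $B_i$ are.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An idempotent $e$ of $Z$ preserves $N^t$. Replacing it by $1-e$ if necessary, we may assume that it induces zero on $G$. Then the scalar matrix $e|_{N^t}$ annihilates the tuple of extension classes, so it vanishes. Hence $e=e^2=0$.

(2) The $B_i$ are the simple objects of this category \cite{rin1}. By induction, the quotient of the chain by $B_1$ is uniserial. So the socle of the chain lies in the non-split extension of $B_2$ by $B_1$, and it equals $B_1$.
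\end{proof}

If $B$ is Schurian and $\Ext(B,B)\neq0$, we write $B[j]$ for a chain of $j$ copies of $B$.

\begin{lem}\label{partial}
Let $S$ be exceptional and let $Y$ be an indecomposable tree module which is $\Hom$-orthogonal to $S$. For $0\leq d'\leq d$ and $0\leq h'\leq h$, form extensions
\[\ses{S^{d'}}{Y'}Y,\qquad\ses{Y'}{Y(d',h')}{S^{h'}}\]
using linearly independent elementary classes.
\begin{enumerate}
\item $Y(d',h')$ is an indecomposable tree module. It is a subrepresentation of $\sigma_SY$ if $d'=d$, and a quotient of $\sigma_SY$ if $h'=h$.
\item Let $T$ be $\Hom$-orthogonal to $S$. Suppose that $\Hom(Y,T)$ is spanned by an epimorphism, $\Ext(S,T)\neq0$ and $h'\geq1$. Then the classes can be chosen so that $\Hom(Y(d',h'),T)=0$. The dual statement holds as well, and both can be achieved simultaneously.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Hom(Y',S)=0$ and $\Ext(S,Y')\cong\Ext(S,Y)$. So (1) follows from Lemma \ref{glue}(1) and the definition of $\sigma_S$.

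In (2), the space $\Hom(Y',T)=\Hom(Y,T)$ is spanned by an epimorphism $\pi$, and $\pi$ induces a surjection $\Ext(S,Y')\to\Ext(S,T)$. Include an elementary class with non-zero image among the $h'$ classes. Then $\pi$ does not extend to $Y(d',h')$. The dual choice concerns only the $d'$ classes.
\end{proof}

\section{Quivers with three vertices}
\noindent Let $Q=Q(m_{12},m_{13},m_{23})$ have $m_{ij}$ arrows from $j$ to $i$ for $i<j$. In this section $Q$ is connected and wild, so that
\[C:=m_{12}^2+m_{13}^2+m_{23}^2+m_{12}m_{13}m_{23}\geq5.\]

\subsection{A preorder on regular representations}
Let $K$ be the set of non-zero combinations of imaginary roots with non-negative rational coefficients. It is stable under $\Phi^{\pm1}$, and each of its elements is a positive multiple of the dimension vector of a regular representation. We have
\begin{equation}\label{cone}
\Sc xy+\Sc yx\leq0\qquad\text{for all }x,y\in K.
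\end{equation}
Indeed, if $x$ and $y$ are imaginary roots, the Weyl group moves $x$ into the fundamental domain and keeps $y$ positive.

\begin{defi}
For non-zero regular representations $A,B$ we write $A\preceq B$ if $\sgn\Sc xA\leq\sgn\Sc xB$ for all $x\in K$. Equivalently, $\sgn\Sc Ax\geq\sgn\Sc Bx$ for all $x\in K$.
\end{defi}

\begin{lem}\label{slope}
Let $S$ be regular and exceptional, and let $I\neq0$ be regular. If $I$ is a subrepresentation of $S$, then $I\preceq S$. If $I$ is a quotient of $S$, then $S\preceq I$.
\end{lem}
\begin{proof}
Let $I\subset S$, and let $x\in K$ with $\Sc xS\leq0$. By Lemma \ref{bk} there is $y\in K$ with $\Sc yS>0$ and $\Sc yI>0$. Choose $c\geq0$ such that $z=x+cy$ satisfies $\Sc zS=0$. By \eqref{cone} we have $q(z)\leq0$, so a multiple of $z$ is the dimension vector of some $Z\in{}^\perp S$. From $\Hom(Z,I)=0$ we get $\Sc zI\leq0$, that is, $\Sc xI\leq-c\Sc yI$. Thus $\Sc xI\leq0$, and the inequality is strict if $\Sc xS<0$. The second statement is dual.
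\end{proof}

In particular, for regular exceptional $S$ and $T$,
\begin{equation}\label{order}
\Hom(S,T)\neq0\ \Rightarrow\ S\preceq T,\qquad\quad\Ext(S,T)\neq0\ \Rightarrow\ \tau^{-1}T\preceq S.
\end{equation}
The first part of the next lemma is known, cf.\ \cite{str}.

\begin{lem}\label{wild}
Let $T$ be regular and exceptional. Then $T^\perp$ and ${}^\perp T$ are wild, and there is $x\in K$ with $\Sc Tx=0$ and $\Sc xT>0$.
\end{lem}
\begin{proof}
The characteristic polynomial of $\Phi$ is $(t+1)(t^2-(C-2)t+1)$. Put $\epsilon=[T]+[\tau T]$ and $b_i=\Sc T{\Phi^i\epsilon}$. Then $b_{i+1}=(C-2)b_i-b_{i-1}$, with $b_0=0$ and $b_{-1}=\Sc{\tau T}\epsilon=q(\epsilon)$. So all $b_i$ with $i\geq1$ have the sign of $-q(\epsilon)$, and Lemma \ref{bk} gives $q(\epsilon)<0$.

As $\Sc T\epsilon=0$, the category $T^\perp$ is wild and $\epsilon$ is an imaginary root of it. The same follows for ${}^\perp T=(\tau^{-1}T)^\perp$. Let $x$ be the image of $\epsilon$ under the inverse Coxeter transformation of $T^\perp$. Then $\Sc x{\tau T}=-\Sc Tx=0$, so $\Sc xT=\Sc x\epsilon=-q(\epsilon)>0$.
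\end{proof}

\subsection{Representations of maximal rank}
We say that $X$ has \emph{maximal rank with respect to} an exceptional representation $S$ if one of $\Hom(S,X)$, $\Ext(S,X)$ vanishes and one of $\Hom(X,S)$, $\Ext(X,S)$ vanishes. This is an open condition on $X$. For simple $S$ it was studied in \cite{wie1}. If $\Sc SX\leq0$ and $\Sc XS\leq0$, it says that $X$ is $\Hom$-orthogonal to $S$.

\begin{pro}\label{general}
Let $S$ be exceptional. The following have maximal rank with respect to $S$:
\begin{enumerate}
\item every exceptional representation $T$;
\item a general representation whose dimension vector $\beta$ is an imaginary root.
\end{enumerate}
\end{pro}
\begin{proof}
By duality it suffices to treat $\Hom(S,-)$ and $\Ext(S,-)$.

(1) Suppose that $\Hom(S,T)$ and $\Ext(S,T)$ are both non-zero. Then $S$ and $T$ are regular by Lemma \ref{direct}, and $\tau^{-1}T\preceq T$ by \eqref{order}. But the vector $x$ of Lemma \ref{wild} satisfies $\Sc{\tau^{-1}T}x=-\Sc xT<0=\Sc Tx$, a contradiction.

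(2) If $S$ is not regular, apply Lemma \ref{direct} to an indecomposable of dimension $\beta$. Let $S$ be regular. By Theorem \ref{scho}(3),
\[\ext([S],\beta)=\max_{I\subset S}\,(-\Sc I\beta),\qquad\hom([S],\beta)=\max_{I\subset S}\,\Sc{S/I}\beta.\]
The summands of $I$ are regular or preprojective, and preprojective summands $P$ satisfy $\Sc P\beta\geq0$. So $\Sc S\beta\geq0$ implies $\ext([S],\beta)=0$ by Lemma \ref{slope}. Likewise, the summands of $S/I$ are regular or preinjective, and $\Sc S\beta\leq0$ implies $\hom([S],\beta)=0$.
\end{proof}

\begin{kor}\label{schur}
Let $\gamma$ be a Schur root and $E$ exceptional with $[E]\neq\gamma$. Then $\Sc E\gamma\leq0$ or $\Sc\gamma E\leq0$.
\end{kor}
\begin{proof}
Otherwise a general $Z$ of dimension $\gamma$ has $\Ext(E,Z)=0$ and admits non-zero morphisms $Z\to E$ and $E\to Z$. The first is surjective by Lemma \ref{onto}. The composite is then a non-zero endomorphism of $Z$, which forces $Z\cong E$.
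\end{proof}

\begin{lem}\label{perp}
Let $S,T$ be regular and exceptional with $\Hom(S,T)=0$. Let $Z\in{}^\perp T$ be indecomposable with $q(Z)\leq0$.
\begin{enumerate}
\item If $\Ext(S,T)\neq0$, then $\Hom(S,Z)=0$.
\item If $\Ext(S,T)=0$, then $\Hom(S,Z)=0$ or $\Ext(S,Z)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{wild}, ${}^\perp T$ is the category of a wild Kronecker quiver. The object $Z$ is regular in it, and also as a representation of $Q$. In case (2), $S$ is an exceptional object of ${}^\perp T$. It is thus preprojective or preinjective there, and the claim follows.

In case (1), suppose that $I$ is an indecomposable summand of the image of a morphism $S\to Z$. As a quotient of $S$ it has $\Hom(I,T)=0$. As a subrepresentation of $Z$ it has $\Ext(I,T)=0$. So $I\in{}^\perp T$. By \eqref{order} and Lemma \ref{slope} we have $\tau^{-1}T\preceq S\preceq I$. Every imaginary root $x$ of ${}^\perp T$ satisfies $\Sc{\tau^{-1}T}x=0$, and hence $\Sc Ix\leq0$.

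On the other hand, $I$ embeds into $Z$, so it is preprojective or regular in ${}^\perp T$. In the first case $\Sc IZ>0$. In the second case, the image $x$ of $[I]$ under the Coxeter transformation of ${}^\perp T$ satisfies $\Sc Ix=-q(I)>0$. Both cases are contradictory.
\end{proof}

\begin{pro}\label{key}
Let $T$ be exceptional. Let $Y$ be indecomposable and $\Hom$-orthogonal to $T$, with $\Sc TY<0$ and $\Sc YT<0$. Then $X=\sigma_TY$ has maximal rank with respect to every exceptional representation $S$.
\end{pro}
\begin{proof}
By Lemma \ref{direct}, $T$ is regular and we may assume that $S$ is regular. By duality it suffices to treat $\Hom(S,X)$ and $\Ext(S,X)$. The representations $Y^T\in T^\perp$ and $Y_T\in{}^\perp T$ are indecomposable, and
\[q(Y^T)=q(Y_T)=q(Y)-\Sc TY\Sc YT\leq0.\]

Suppose $\Hom(S,T)=0$. Then $\Hom(S,X)=\Hom(S,Y_T)$ by Theorem \ref{ringel}. If moreover $\Ext(S,T)=0$, then $\Ext(S,X)=\Ext(S,Y_T)$. In either case Lemma \ref{perp} gives the claim.

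Suppose $\Hom(S,T)\neq0$. Then $\Ext(S,T)=0$ by Proposition \ref{general}. Equivalently, $\Ext(T,\tau S)\neq0$ and $\Hom(T,\tau S)=0$. The dual of Lemma \ref{perp}(1) gives $\Hom(Y^T,\tau S)=0$, that is, $\Ext(S,Y^T)=0$. As $X$ is an extension of $Y^T$ by copies of $T$, we get $\Ext(S,X)=0$.
\end{proof}

\subsection{Construction of indecomposables}\label{constr}
\begin{lem}\label{terminal}
Let $\gamma$ be a terminal root and $S$ exceptional. There is a $(1-q(\gamma))$-parameter family of indecomposables of dimension $\gamma$ which have maximal rank with respect to $S$.
\end{lem}
\begin{proof}
If $\gamma$ is a Schur root, the Schurian representations of maximal rank form a non-empty open subset of $R_\gamma$ by Proposition \ref{general}. Its orbits have codimension $1-q(\gamma)$, and we take a transversal slice.

Otherwise $\gamma=j\gamma_0$ for an isotropic Schur root $\gamma_0$, by Theorem \ref{scho}(2). Take such a slice for $\gamma_0$. By Theorem \ref{scho}(4), we may assume that its members $B$ are stable for the weight $\Sc{\gamma_0}--\Sc-{\gamma_0}$. Then $B[j]$ is indecomposable, has maximal rank, and determines $B$.
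\end{proof}

\begin{pro}\label{exist}
Let $\alpha$ be a root.
\begin{enumerate}
\item For every exceptional $T$, some indecomposable of dimension $\alpha$ has maximal rank with respect to $T$.
\item If $\alpha$ is not terminal and $S$ is the exceptional representation in its canonical decomposition, then $\beta=s_S\alpha$ is a positive root with $\beta<\alpha$, $\Sc S\beta<0$ and $\Sc\beta S<0$.
\end{enumerate}
\end{pro}
\begin{proof}
We use induction on $|\alpha|$. Terminal roots are covered by Lemma \ref{terminal}. Otherwise, up to duality, $\alpha=[S]^d\oplus\hat\alpha$ with $\hat\alpha\in S^\perp$. Then $\Sc S\alpha=d$, and $h:=\Sc\alpha S\geq d$ because $\ext(\hat\alpha,[S])=0$. Hence $\beta<\alpha$, $\Sc S\beta=-h$ and $\Sc\beta S=-d$.

We have $\beta=s_S\hat\alpha-d[S]$, and $s_S\hat\alpha$ is positive because $\hat\alpha$ is imaginary. Suppose that the root $\beta$ is negative. Then $0<-\beta<d[S]<\alpha$. By induction there is an indecomposable $Z$ of dimension $-\beta$ with $\Ext(S,Z)=0$, $\Hom(S,Z)\neq0$ and $\dim\Hom(Z,S)=d$. Lemma \ref{onto} gives an epimorphism $Z\to S^d$, contradicting $-\beta<d[S]$. This proves (2).

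By induction there is an indecomposable $Y$ of dimension $\beta$ which is $\Hom$-orthogonal to $S$. Proposition \ref{key} shows that $\sigma_SY$ satisfies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{exist}, the $\beta_i$ form a decreasing sequence of positive roots with $\Sc{S_i}{\beta_i}<0$ and $\Sc{\beta_i}{S_i}<0$. As $q(\beta_p)=q(\alpha)$, Lemma \ref{terminal} gives (1).

Let $2\leq i\leq p$, and let $Y_i$ be indecomposable of dimension $\beta_i$ and $\Hom$-orthogonal to $S_i$. Then $\sigma_{S_i}Y_i$ is indecomposable of dimension $\beta_{i-1}$. By Proposition \ref{key} it is $\Hom$-orthogonal to $S_{i-1}$. So (2) follows from Theorem \ref{ringel} by descending induction. The assertion on four vertices is Example \ref{four}.
\end{proof}

\subsection{The variety $I^\alpha$}\label{variety}
Let $\alpha=[S]^{d_1}\oplus\hat\alpha$ with $\hat\alpha\in S^\perp$, and let $S^\perp$ be equivalent to the category of representations of $K(n)$. Let $P_1$ and $P_0$ be its indecomposable projective objects, with $P_1$ simple. Let $d_3$ and $d_2$ be the coordinates of $\hat\alpha$ at the source and the sink of $K(n)$. Put $r=nd_3-d_2$ and $W=\Hom(P_1,P_0^{d_3})$. A point $U\in\Gr_r(W)$ defines an exact sequence
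\[\ses{P_1\otimes U}{P_0^{d_3}}{M_U}\]
with $[M_U]=\hat\alpha$. We set
\[I^\alpha=\{U\in\Gr_r(W)\mid\dim\Ext(M_U,S)\geq d_1\}.\]
For roots of type one this is the variety $X_1^\alpha\cap X_2^\alpha$ of \cite[sections 3.2, 3.3]{fw}. Indeed, $X_2^\alpha=\Gr_r(W)$, and $X_1^\alpha$ cuts out the locus where $\Hom(P_0^{d_3},S)\to\Hom(P_1\otimes U,S)$ has a cokernel of dimension at least $d_1$. This cokernel is $\Ext(M_U,S)$.

\begin{proof}[Proof of Theorem \ref{main1}]
Put $\beta=s_S\alpha$ and $h=\Sc\alpha S$, so that $\Sc{\hat\alpha}S=h-d_1$. Thus $U\in I^\alpha$ if and only if $\dim\Hom(M_U,S)\geq h$.

(1) The proof of Theorem \ref{main2} gives a $(1-q(\alpha))$-parameter family of indecomposables $Y$ of dimension $\beta$ which are $\Hom$-orthogonal to $S$. By Theorem \ref{ringel} and \eqref{homS}, the $Y^S$ form a family as required. Being indecomposable and not projective in $S^\perp$, they are of the form $M_U$.

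(2) Let $I^\circ\subset I^\alpha$ be the open subset on which $\Hom(M_U,P_0\oplus P_1)=0$, that is, on which $M_U$ has no projective summand. It contains all indecomposable points.

Consider the pairs $(Y,\pi)$, where $Y\in R_\beta$ satisfies $\Hom(S,Y)=0$, the object $Y^S$ has no projective summand, and $\pi$ is a basis of $\Hom(P_0,Y^S)$. They form a principal $\mathrm{GL}_{d_3}$-bundle $\mathcal P$ over an open subset of $R_\beta$, which is non-empty by (1). Each $\pi$ is an epimorphism $P_0^{d_3}\to Y^S$. By \eqref{homS}, taking its kernel defines a morphism $f:\mathcal P\to I^\circ$.

This morphism is surjective. Indeed, for $U\in I^\circ$, Lemma \ref{onto} gives an epimorphism $M_U\to S^h$. Its kernel $Y$ has dimension $\beta$. Since $M_U\in S^\perp$, we have $\Hom(S,Y)=0$ and $M_U\cong Y^S$. Hence $I^\circ$ is irreducible, and its closure is the only component of $I^\alpha$ which contains an indecomposable.

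For general $U\in I^\circ$ we have $M_U\cong Y_0^S$ with $Y_0$ $\Hom$-orthogonal to $S$. The fibre $f^{-1}(U)$ consists of the $Y\in R_\beta$ together with an isomorphism $Y_0^S\to Y^S$. All these $Y$ are $\Hom$-orthogonal to $S$ by \eqref{homS}. So the isomorphism is the same as an isomorphism $Y_0\to Y$, and the fibre has dimension $\dim G_\beta$. Therefore
\[\dim I^\circ=\dim R_\beta+d_3^2-\dim G_\beta=d_3^2-q(\alpha).\]

(3) The Schurian points form an open subset of $I^\circ$. So they exist if and only if $Y^S$ is Schurian for general $Y\in R_\beta$. A general $Y$ is $\Hom$-orthogonal to $S$, and then $\End(Y^S)\cong\End(Y)$. The last assertion is Example \ref{counter}.
\end{proof}

\subsection{Stable tree modules}\label{stable}
A \emph{weight} is a linear form $\theta$ on $\mathbb Q^3$. Following \cite{king}, $Z$ is $\theta$-semistable if $\theta(Z)=0$ and $\theta(Z')\leq0$ for all $Z'\subset Z$. These representations form an abelian category $\WW_\theta$, whose simple objects are the $\theta$-stable representations.

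Let $\Lambda_\theta$ be the monoid of dimension vectors of $\WW_\theta$. It consists of the $\gamma$ with $\theta(\gamma)=0$ and $\theta(\gamma')\leq0$ for all $\gamma'\hookrightarrow\gamma$. Hence $j\gamma\in\Lambda_\theta$ implies $\gamma\in\Lambda_\theta$. An \emph{atom} is a non-zero element of $\Lambda_\theta$ which is not a sum of two non-zero elements. Atoms are primitive, and semistable representations of such a dimension are stable. For $\theta\neq0$, let $L_\theta$ be the rank two lattice $\mathbb Z^3\cap\ker\theta$.

\begin{lem}\label{hilbert}
Let $\theta\neq0$, and let $\gamma\in\Lambda_\theta$ be primitive but not an atom. Then $\gamma=a\gamma_1+b\gamma_2$, where $a,b\geq1$ and $\gamma_1,\gamma_2$ are atoms forming a basis of $L_\theta$.
\end{lem}
\begin{proof}
The elements $\leq\gamma$ of $\Lambda_\theta$ span a pointed two-dimensional cone, and all lattice points of this cone lie in $\Lambda_\theta$. Consecutive members of its Hilbert basis form bases of $L_\theta$, and $\gamma$ lies strictly between two of them. These two are $\leq\gamma$. Any summands of them thus lie in the cone, so they are atoms.
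\end{proof}

A second weight $\eta$ defines a slope $\mu(Z)=\eta(Z)/|[Z]|$ on $\WW_\theta$, and with it the notions of $\mu$-semistable and $\mu$-stable objects. Suppose $\eta(Z)=0$ and let $\varepsilon>0$ be small. Then $Z$ is $(\theta+\varepsilon\eta)$-(semi)stable if and only if it is a $\mu$-(semi)stable object of $\WW_\theta$. The next lemma extends the glueing along Farey neighbours which Weist \cite{wei1} used for Kronecker quivers.

\begin{lem}\label{farey}
Let $B_1,B_2$ be $\theta$-stable tree modules whose dimension vectors form a basis of $L_\theta$, with $\mu(B_1)\neq\mu(B_2)$. Let $\gamma=a[B_1]+b[B_2]$ with $a,b\geq0$ coprime. Assume that some multiple of $\gamma$ is the dimension vector of a $\mu$-semistable object. Then there is a $\mu$-stable tree module of dimension $\gamma$ which is filtered by $B_1$ and $B_2$.
\end{lem}
\begin{proof}
We use induction on $a+b$, the case $ab=0$ being clear. Write $\gamma=\gamma'+\gamma''$, where $\gamma',\gamma''\in\mathbb N[B_1]+\mathbb N[B_2]$ form a basis of $L_\theta$ and $\mu(\gamma')<\mu(\gamma'')$. We make two observations.
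\begin{enumerate}
\item[(a)] An element of $\Lambda_\theta$ whose slope lies strictly between $\mu(\gamma')$ and $\mu(\gamma'')$ is $\geq\gamma$. Indeed, both its coordinates in the basis $\gamma',\gamma''$ are positive.
\item[(b)] There are no $\epsilon,\epsilon'\in\Lambda_\theta$ with $\mu(\epsilon)>\mu(\gamma)>\mu(\epsilon')$ and $\ext(\epsilon,\epsilon')=0$. Otherwise every sufficiently divisible multiple $u\epsilon+v\epsilon'$ of $\gamma$ would satisfy $u\epsilon\hookrightarrow u\epsilon+v\epsilon'$, contradicting the assumption.
\end{enumerate}

Suppose that no object of dimension $\gamma'$ is $\mu$-semistable. Then a general one has a subobject of some fixed dimension $\epsilon$ with $\mu(\epsilon)>\mu(\gamma')>\mu(\gamma'-\epsilon)$, and $\ext(\epsilon,\gamma'-\epsilon)=0$. By (a) we have $\mu(\epsilon)\geq\mu(\gamma'')$, which contradicts (b). The vector $\gamma''$ is treated in the same way.

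By induction we obtain $\mu$-stable tree modules $Z'$ and $Z''$ of dimensions $\gamma'$ and $\gamma''$. By (b) we have $\Ext(Z'',Z')\neq0$. Let $\ses{Z'}Z{Z''}$ be given by a non-zero elementary class, so that $Z$ is a tree module. Suppose that $N$ is a proper non-zero subobject of $Z$ with $\mu(N)\geq\mu(\gamma)$. Then $\mu(N)\geq\mu(\gamma'')$ by (a). Stability of $Z'$ and $Z''$ forces $N\cap Z'=0$ and $N\cong Z''$, so the sequence splits. This contradiction shows that $Z$ is $\mu$-stable.
\end{proof}

\begin{pro}\label{atom}
For every weight $\theta$, every atom $\gamma$ of $\Lambda_\theta$ is the dimension vector of a $\theta$-stable tree module.
\end{pro}
\begin{proof}
We use induction on $|\gamma|$ and may assume $|\gamma|>1$. Let $\gamma'$ be the simple root at a sink of the support of $\gamma$. Then $\gamma'\hookrightarrow\gamma$ and $\theta(\gamma')<0$. Choose a weight $\xi$, not proportional to $\theta$, with $\xi(\gamma)=0$ and $\xi(\gamma')>0$. Put $\theta_u=\theta+u\xi$.

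For large $u$, no representation of dimension $\gamma$ is $\theta_u$-semistable. As $\gamma$ is primitive, strictly semistable representations of dimension $\gamma$ exist for only finitely many $u$. Let $u_0$ be the smallest positive such value. The set of $\theta_u$-stable representations is then the same for all $u\in[0,u_0)$.

The vector $\gamma$ lies in $\Lambda_{\theta_{u_0}}$ and is not an atom there. Write $\gamma=a\gamma_1+b\gamma_2$ as in Lemma \ref{hilbert}. By induction there are $\theta_{u_0}$-stable tree modules of dimensions $\gamma_1$ and $\gamma_2$. Lemma \ref{farey} with $\eta=-\xi$ gives a tree module which is $\theta_{u_0-\varepsilon}$-stable, and hence $\theta$-stable.
\end{proof}

\subsection{Tree modules for non-Schurian roots}\label{trees}
One would like to start the construction of Theorem \ref{main2} with a tree module. However, an indecomposable tree module of dimension $\beta_p$ which is $\Hom$-orthogonal to $S_p$ need not exist. The following proposition replaces the first reflection.

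\begin{pro}\label{first}
Let $\beta$ be a terminal imaginary root. Let $S$ be exceptional with $h=-\Sc S\beta>0$ and $d=-\Sc\beta S>0$, and put $\alpha=s_S\beta$. Then there is an indecomposable tree module $X$ of dimension $\alpha$. If $T$ is a given exceptional representation with $\Sc T\alpha<0$ and $\Sc\alpha T<0$, then $X$ can be chosen $\Hom$-orthogonal to $T$.
\end{pro}
\begin{proof}
By Lemma \ref{direct}, $S$ and $T$ are regular. Call an indecomposable tree module \emph{good} if it is $\Hom$-orthogonal to $S$. If there is a good module $Y$ of dimension $\beta$, then $X=\sigma_SY$ has the required properties by Lemma \ref{partial} and Proposition \ref{key}.

For $y\in\mathbb Q^3$ write $\theta_y=\Sc y-$, and abbreviate $\Lambda_{\theta_y}$ to $\Lambda_y$. Let $\beta=j\beta^\circ$ with $\beta^\circ$ primitive, and put $x_0=\beta+\Phi^{-1}\beta\in K$. Then $\theta_{x_0}=\Sc\beta--\Sc-\beta$. By Theorem \ref{scho}(4), a general representation of dimension $\beta^\circ$ is $\theta_{x_0}$-stable.

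The vector $\beta+d[S]$ lies in the lattice of ${}^\perp S$, and $q(\beta+d[S])=q(\beta)-dh<0$. Let $(c,c')$ be its coordinates at the source and the sink of the Kronecker quiver $K(n)$ of ${}^\perp S$. Let $x$ be the vector with coordinates $(c',nc'-c)$. Then
\[x\in K,\qquad q(x)<0,\qquad\Sc xS=\Sc x\beta=0.\]
The representation $S$ is $\theta_x$-stable. Indeed, $x$ is a positive combination of the two simple objects $A_1,A_2$ of ${}^\perp S$, and $\Sc{A_i}I\leq0$ for all $I\subset S$. Equality for both $i$ forces $[I]$ to be proportional to the primitive vector $[S]$.

\smallskip
\emph{Case 1: $\beta\notin\Lambda_x$.} We construct a good module of dimension $\beta$. Let $z$ be the last point on the segment from $x_0$ to $x$ for which $\beta\in\Lambda_z$. It lies in the interior of the segment, so $q(z)<0$ by \eqref{cone}. On $\WW_{\theta_z}$ consider the slope $\mu$ defined by $\eta=\theta_x$. By the choice of $z$, a general object of dimension $\beta$ is not $\mu$-semistable. Let $\epsilon_1,\dots,\epsilon_m$ be its Harder--Narasimhan type, with decreasing slopes.

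We have $\hom(\epsilon_1,\epsilon_i)=0$ for $i\geq2$, and $\ext(\epsilon_1,\beta-\epsilon_1)=0$. Hence $\Sc{\epsilon_1}{\epsilon_i}=0$ for $i\geq2$. The Euler form has determinant $1$, and it is triangular in the basis $z,\epsilon_1,\beta-\epsilon_1$ of $\mathbb Q^3$. Thus $q(z)q(\epsilon_1)q(\beta-\epsilon_1)>0$. In particular, $\Sc{\epsilon_1}-$ does not vanish on the plane $\ker\theta_z$. It follows that $m=2$ and $q(\epsilon_1)q(\epsilon_2)<0$.

Duality replaces $x_0,x,z$ by their images under $\Phi$ and exchanges $\epsilon_1$ with $\epsilon_2$. So we may assume $q(\epsilon_1)>0>q(\epsilon_2)$. The $\mu$-stable factors of the first piece are Schurian with $q>0$, hence exceptional. Therefore $\epsilon_1=t[E]$ for an exceptional $\mu$-stable $E$, and $\Sc xE>0>\Sc{x_0}E$. These inequalities show that $E$ is regular.

Write $\epsilon_2=j'\gamma$ with $\gamma$ primitive. Lemmas \ref{hilbert} and \ref{farey} and Proposition \ref{atom} give a $\mu$-stable tree module $B$ of dimension $\gamma$. Since $\mu(E)>\mu(B)$ and $\Sc E\gamma=0$, we have $B\in E^\perp$. As $\Sc E\beta=t>0$, Corollary \ref{schur} gives $\Sc\beta E\leq0$. Hence $\dim\Ext(B[j'],E)\geq t-\Sc\beta E\geq t$. By Lemma \ref{glue} there is an indecomposable tree module $Y$ with
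\[\ses{E^t}Y{B[j']}.\]
It remains to show that $E$ and $B$ are $\Hom$-orthogonal to $S$.

First, $\Hom(E,S)=0$ by \eqref{order}, because $\Sc xE>0=\Sc xS$. Next, $\Hom(B,S)=0$ by the dual of Lemma \ref{perp}. For the second case of that lemma, note that $\Ext(E,S)=0$ implies $\Sc{\epsilon_2}S=\Sc\beta S<0$.

Now put $y=t\beta-q(\beta)[E]$. From $q(\beta)=q(\epsilon_2)+t\Sc\beta E<0$ we obtain
\[\Sc y\beta=0,\qquad\Sc yE=-q(\epsilon_2)>0,\qquad q(y)=q(\beta)q(\epsilon_2)>0,\qquad\Sc yS<0.\]
So $z$ and $y$ span the plane $\{v\mid\Sc v\beta=0\}$, and we can write $x=az+by$. Pairing with $E$ gives $b>0$. If $a\leq0$, then $by=x-az\in K$, which contradicts $q(y)>0$. Hence $a>0$, and $\Sc xS=0$ yields $\Sc zS>0$. By Lemma \ref{slope}, every non-zero regular quotient $I$ of $S$ has $\Sc zI>0$. As $E$ and $B$ are regular and $\theta_z$-semistable, it follows that $\Hom(S,E)=\Hom(S,B)=0$. Thus $Y$ is good.

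\smallskip
\emph{Case 2: $\beta\in\Lambda_x$.} If $\beta^\circ$ is an atom, Proposition \ref{atom} gives a $\theta_x$-stable tree module $B\not\cong S$ of dimension $\beta^\circ$, and $B[j]$ is good. Otherwise write $\beta^\circ$ in terms of atoms $\gamma_1,\gamma_2$ as in Lemma \ref{hilbert}, and choose $\theta_x$-stable tree modules $B_1,B_2$ of these dimensions.

Suppose that neither atom is $[S]$. Then $B_1$ and $B_2$ are $\Hom$-orthogonal to $S$. If $x_0$ is not proportional to $x$, take $\eta=\theta_{x_0}$. Otherwise a general representation of dimension $\beta^\circ$ is $\theta_x$-stable, and we take any $\eta$ for which $\mu(B_1)\neq\mu(B_2)$. In both cases a general representation of dimension $\beta^\circ$ is $\mu$-semistable. Lemma \ref{farey} gives a Schurian tree module $B$ of dimension $\beta^\circ$ filtered by $B_1$ and $B_2$. Again $B[j]$ is good.

We are left with $\beta=a[S]+b[B]$, where $a,b\geq1$ and $B\not\cong S$ is a $\theta_x$-stable tree module. Put $u=\dim\Ext(S,B)$ and $w=\dim\Ext(B,S)$. Since $h=ub-a$ and $d=wb-a$, we have $u,w\geq1$. In particular $B$ is regular.

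Suppose that $B$ is exceptional and $a<b$. Corollary \ref{schur} gives $b\leq\max(u,w)\,a\leq(u+w-1)a$. Let $N$ be a chain with factors $S,B,S,\dots,B,S$, containing $a$ copies of $S$. It is $\Hom$-orthogonal to $B$, and
\[\dim\Ext(N,B)=(u-1)a+1,\qquad\dim\Ext(B,N)=(w-1)a+1.\]
So we can choose $d',h'\geq1$, bounded by these two numbers, with $d'+h'=b-a+1$. Apply Lemma \ref{partial} with $N,B,S$ in the roles of $Y,S,T$. This gives a good module $N(d',h')$ of dimension $\beta$.

In the remaining cases we define a good module $Y$ of dimension $\beta-i[S]$ with $i\geq1$. If $B$ is not exceptional, let $Y=B[b]$ and $i=a$. If $B$ is exceptional and $a\geq b$, let $Y$ be a chain with factors $B,S,B,\dots,S,B$ containing $b$ copies of $B$, and let $i=a-b+1$. Then $\dim\Ext(Y,S)=d+i$ and $\dim\Ext(S,Y)=h+i$. By Lemma \ref{partial},
\[X_1=Y(d+i,h)\qquad\text{and}\qquad X_2=Y(d,h+i)\]
are indecomposable tree modules of dimension $\alpha$. We show that one of them can be made $\Hom$-orthogonal to $T$.

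By Lemma \ref{terminal} and Proposition \ref{key}, some representation $\sigma_SY'$ of dimension $\alpha$ is $\Hom$-orthogonal to $T$. It has $S$ as a subrepresentation and as a quotient, so $S$ is $\Hom$-orthogonal to $T$. Thus $[\sigma_SY]=\alpha+i[S]$ pairs negatively with $T$ on both sides, and $\sigma_SY$ is $\Hom$-orthogonal to $T$ by Proposition \ref{key}. Lemma \ref{partial}(1) now gives $\Hom(T,X_1)=0=\Hom(X_2,T)$.

Both $X_1$ and $X_2$ are filtered by $B$ and $S$. So we can take $X=X_1$ if $\Hom(B,T)=0$, and $X=X_2$ if $\Hom(T,B)=0$. Otherwise let $I$ and $J$ be the images of non-zero morphisms $T\to B$ and $B\to T$. Stability of $B$ and Lemma \ref{slope} give
\[0\geq\sgn\Sc xI\geq\sgn\Sc xT\geq\sgn\Sc xJ\geq0.\]
Hence $I\cong B\cong J$, and therefore $B\cong T$. In this case $Y$ is a chain with top $T$, so $\Hom(Y,T)$ is spanned by an epimorphism. As $u,h\geq1$, Lemma \ref{partial}(2) allows us to choose $X_1$ with $\Hom(X_1,T)=0$.
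\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Consider the sequence $\beta_0,\dots,\beta_p$ of Theorem \ref{main2}. By Lemma \ref{partial}, reflection functors preserve indecomposable tree modules. If $\alpha$ is real, we apply Theorem \ref{main2} to the exceptional representation of dimension $\beta_p$.

Let $\alpha$ be imaginary. The case $p=0$ is covered by \cite{wei2}. It also follows from Proposition \ref{atom} and Lemma \ref{glue}(2), since a primitive Schur root is an atom for a suitable weight.

For $p\geq1$, apply Proposition \ref{first} with $\beta=\beta_p$, $S=S_p$ and, if $p\geq2$, $T=S_{p-1}$. It gives an indecomposable tree module $X$ of dimension $\beta_{p-1}$. By Proposition \ref{key}, the representation $\sigma_{S_1}\cdots\sigma_{S_{p-1}}X$ is defined. It is an indecomposable tree module of dimension $\alpha$.
\end{proof}

\section{Special cases and examples}\label{last}
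\subsection{Special cases}
A connected quiver with three vertices which is not wild has type $A_3$ or $\tilde A_2$. In both cases every root is the dimension vector of a string module, which proves Theorem \ref{main3}. In type $A_3$ all roots are Schur roots.

In type $\tilde A_2$, let $\delta$ be the null root. The non-terminal roots are $\alpha=[S]+j\delta$, where $j\geq1$ and $S$ is simple regular in the tube of rank two. Here $s_S\alpha=[\tau S]+(j-1)\delta$. The indecomposable of this dimension has regular socle and regular top $\tau S$, so it is $\Hom$-orthogonal to $S$. Theorem \ref{main2} follows by induction on $j$. The proof of Theorem \ref{main1} then applies without change.

\subsection{Examples}
\begin{exam}\label{counter}
Let $Q=Q(2,1,1)$ and $\alpha=(3,7,2)$. The canonical decomposition is $(0,1,0)\oplus(3,6,2)$. The second summand equals $3\,(1,2,0)+2\,(0,0,1)$ and corresponds to the root $(d_3,d_2)=(2,3)$ of $K(3)$. In the notation of \cite{fw} we have
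\[n=3,\quad l=2,\quad m=1,\quad r=3,\quad s=10,\quad t=5.\]
Thus $r\leq lt$ and $r\leq nd_3\leq ls$, which means that $\alpha$ is of type one.

We have $s_S\alpha=(3,1,2)$. For the exceptional representation $T$ of dimension $(1,0,1)$ we find $\Sc T{s_S\alpha}=\Sc{s_S\alpha}T=1$. So $s_S\alpha$ is not a Schur root by Corollary \ref{schur}, and $I^\alpha$ contains no Schurian representation. This disproves the conjecture at the end of \cite[section 3.5]{fw}. One more reflection gives $s_Ts_S\alpha=(1,1,0)$. Hence $\alpha$ is indeed a root, and Theorem \ref{main2} yields a one-parameter family of indecomposables with $\dim\End=1+1+5=7$.

The failure can also be checked by hand. A point of $I^\alpha$ gives maps $A_1,A_2,B:k^2\to k^3$ such that $A_1$ and $A_2$ have a common kernel vector $v\neq0$. Choose a non-zero linear form $\varphi$ on $k^3$ which vanishes on the images of $A_1$ and $A_2$. If $Bv=0$, then $v$ spans a direct summand. Otherwise $(v\,\varphi B,\ Bv\,\varphi)$ is a non-zero, non-invertible endomorphism.
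\end{exam}

\begin{exam}
The real root $\alpha=(20,33,2)$ of $Q(2,1,2)$ is not reached by the glueing procedure in \cite[section 4.2]{fw}. Here $[S]=(1,2,0)$, with $\Sc S\alpha=6$ and $\Sc\alpha S=10$, and $s_S\alpha=(4,1,2)$ is a real Schur root. The indecomposable of dimension $\alpha$ is therefore $\sigma_S$ applied to an exceptional representation. It is a tree module, and its endomorphism ring has dimension $61$.
\end{exam}

\begin{exam}\label{four}
Consider the quiver with arrows $1\to2$, $3\to4$, $1\to4$ and two arrows $2\to3$. Let $\alpha=(1,6,10,1)$. The simple reflections at $3,2,3$ transform it into $(1,1,0,1)$, so $\alpha$ is a real root. Let $X$ be the indecomposable of dimension $\alpha$. For $\gamma=(0,a,b,0)$ we have
\[\Sc\gamma\alpha=9b-14a,\qquad\Sc\alpha\gamma=5a-2b.\]
Among the real roots of this form, that is, those with $|a-b|=1$, both numbers are positive only for $\gamma=(0,1,2,0)$. Let $E$ be the exceptional representation of this dimension.

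The representation $X$ is not exceptional. Otherwise it would be general, so it would have no non-zero morphism to the simple representation at $3$. Every non-zero morphism $X\to E$ would then be surjective. Composing with a non-zero morphism $E\to X$ would give a non-trivial endomorphism.

Suppose that $X\cong\sigma_SY$ for an exceptional $S$, with $d=\dim\Ext(Y,S)$ and $h=\dim\Ext(S,Y)$ both positive. Then $2[S]\leq\alpha$, so $S$ is supported on $\{2,3\}$. As $\Sc S\alpha=d$ and $\Sc\alpha S=h$, we get $S=E$ and $[Y]=(1,1,0,1)$. But every representation of this dimension contains the simple representation at $2$, which is a quotient of $E$. So $\Hom(E,Y)\neq0$, a contradiction.

If $X\cong\sigma_SY$ with $dh=0$, then $X$ lies in $S^\perp$ or in ${}^\perp S$. This is the category of an acyclic quiver with three vertices. The quiver is connected, since $X$ is not exceptional and $q(X)=1$. Theorem \ref{main2}, applied in this category, writes $X$ as a reflection with $d,h>0$, which we have just excluded. Hence $X$ is not in the image of any reflection functor $\sigma_S$.
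\end{exam}

\begin{thebibliography}{99}
\bibitem{baer} D. Baer, Wild hereditary Artin algebras and linear methods, Manuscripta Math. 55 (1986).
\bibitem{dw} H. Derksen, J. Weyman, On the canonical decomposition of quiver representations, Compositio Math. 133 (2002).
\bibitem{dl} J.-M. Dr\'ezet, J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem{fw} H. Franzen, T. Weist, Non-Schurian indecomposables via intersection theory, arXiv:1508.04643.
\bibitem{kac} V. G. Kac, Infinite root systems, representations of graphs and invariant theory, I, Invent. Math. 56 (1980); II, J. Algebra 78 (1982).
\bibitem{ker} O. Kerner, Tilting wild algebras, J. London Math. Soc. 39 (1989).
\bibitem{king} A. D. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. 45 (1994).
\bibitem{kw} R. Kinser, T. Weist, Tree normal forms for quiver representations, Doc. Math. 24 (2019), arXiv:1810.04977.
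\bibitem{rin1} C. M. Ringel, Representations of $K$-species and bimodules, J. Algebra 41 (1976).
\bibitem{rin2} C. M. Ringel, Reflection functors for hereditary algebras, J. London Math. Soc. 21 (1980).
\bibitem{rin3} C. M. Ringel, Exceptional modules are tree modules, Linear Algebra Appl. 275/276 (1998).
\bibitem{rin4} C. M. Ringel, Combinatorial representation theory: history and future, in: Representations of Algebras, Beijing Normal Univ. Press, 2002.
\bibitem{sch1} A. Schofield, Semi-invariants of quivers, J. London Math. Soc. 43 (1991).
\bibitem{sch2} A. Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992).
\bibitem{str} H. Strauss, On the perpendicular category of a partial tilting module, J. Algebra 144 (1991).
\bibitem{wei1} T. Weist, Tree modules of the generalized Kronecker quiver, J. Algebra 323 (2010), arXiv:0901.1780.
\bibitem{wei2} T. Weist, Tree modules, Bull. London Math. Soc. 44 (2012), arXiv:1011.1203.
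\bibitem{wie1} M. Wiedemann, Quiver representations of maximal rank type and an application to representations of a quiver with three vertices, Bull. London Math. Soc. 40 (2008), arXiv:0802.2803.
\bibitem{wie2} M. Wiedemann, A remark on the constructibility of real root representations of quivers using universal extension functors, arXiv:0802.3016.
\end{thebibliography}
\end{document}
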